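\documentclass[letterpaper]{scrartcl}
\usepackage[total={16.2cm, 23.5cm}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\renewcommand*{\leq}{\leqslant}
\renewcommand*{\geq}{\geqslant}
\newcommand{\fav}{\mathrm{top}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{observation}{Observation}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{question}{Question}

\begin{document}
\title{Core-Stable Committees under Restricted Domains: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the core of committee elections in which the preferences have a one-dimensional structure. Pierczy\'nski and Skowron proved that a committee in the core exists, and can be computed in polynomial time, for linearly consistent approval ballots and for recursive single-top-crossing rankings. These two domains contain the voter-interval, candidate-interval, single-peaked, and single-crossing ones. Their proof rounds a fractional committee and analyses the rounding separately in each domain. We give a direct proof, in which one induction covers both domains: elect a candidate for the last quota of voters, delete these voters and the candidate, and repeat. The proof consists of two short lemmas, uses no fractional committees, and gives the stronger guarantee of the Droop core.
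\end{abstract}

\section{Introduction}

In a committee election, $n$ voters choose $k$ out of $m$ candidates. Proportionality asks that a group of voters should control a share of the seats matching its share of the electorate. The \emph{core}~\citep{ABCEFW17} expresses this as a stability requirement: there should be no set of $\ell$ candidates that $\ell n/k$ voters all prefer to the elected committee.

When the voters submit rankings, the core can be empty. \citet{PS21} showed that it is non-empty, and that one of its members can be found efficiently, on two large domains. One consists of the linearly consistent (LC) approval elections, the other of the recursive single-top-crossing (r-STC) elections with strict rankings. Their proof first constructs a fractional committee in the fractional core and then rounds it. For approval ballots they show that rounding costs each voter less than one approved candidate. For rankings they set aside the fully elected candidates and split a minimal counterexample into two smaller elections.

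Two other routes to the approval half of this theorem are now available. \citet{ABS26} apply systematic rounding to suitable fractional committees in the core, such as Lindahl equilibria. The rounding step is short for candidate-interval elections, but the fractional committee has to be obtained first. \citet{BGP26} prove that every approval election has a non-empty core, even for the Droop quota, and give a polynomial-time algorithm. They optimize an entropy-like function over committees and payment systems. Neither result gives the theorem for rankings.

\subsection*{Our Contribution}

We prove the theorem of \citet{PS21}, for both domains, by a single induction on the number of seats. Call a candidate $w$ a \emph{pivot} for a group $B$ if, whenever a member of $B$ might ask for another candidate $t$, everybody outside $B$ finds $w$ at least as good as $t$. In both domains the voters at the end of the line have a pivot, almost by definition (Lemma~\ref{lem:pivot}). If we elect it and delete $B$, then a deviation that involves $B$ can give up one candidate and still attract its supporters outside $B$ (Lemma~\ref{lem:exchange}). Each candidate in a deviation therefore accounts for at most one quota of voters.

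This argument needs no fractional core, rounding, or optimization. It also works for the Droop quota $n/(k+1)$ in place of $n/k$, which to our knowledge is new for r-STC elections. In Section~\ref{sec:original} we show that the same induction verifies the original algorithm of \citet{PS21}. Their separate theorem on fractional committees is neither used nor reproved here.

Several of our ingredients have earlier sources. The closest is the proof of Theorem~1 of \citet{PS21}, which removes the last voter and exchanges a $k/n$ fraction of one candidate for the same fraction of another. Our point is that such an exchange can be made for a whole quota of voters and a whole candidate, for rankings as well as for approval ballots, so that nothing is left to round. Electing the favourites of evenly spaced voters generalizes the median rule of \citet{Black48}. It was used by \citet{AEFLS17} to obtain locally stable committees, and by \citet{PS21} in their rounding phase. Deleting a quota of voters with each winner is familiar from the Single Transferable Vote.

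\section{Preliminaries}

\subsection{Elections and Preferences}

An \emph{election} $E=(N,C,k)$ has a set $N$ of $n$ voters, a set $C$ of $m$ candidates, and a number of seats $1\leq k\leq m$. A \emph{committee} is a set of $k$ candidates. We consider two models, and describe both by non-negative utilities.
\begin{description}
\item[Approval preferences.] Voter $i$ approves a set $A_i\subseteq C$. We put $u_i(c)=1$ for $c\in A_i$ and $u_i(c)=0$ otherwise.
\item[Strict preferences.] Voter $i$ has a linear order $\succ_i$ on $C$, with favourite candidate $\fav_i$. We put $u_i(c)=2^r$, where $r$ is the number of candidates she ranks below $c$.
\end{description}
Let $u_i(T)=\sum_{c\in T}u_i(c)$. Voter $i$ \emph{prefers} $T$ to $W$ if $u_i(T)>u_i(W)$. For $|T|\leq|W|$, the only case relevant to the core, this is exactly the lexicographic comparison used by \citet{PS21}. When we delete candidates, the utilities of the others stay unchanged.

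We say that voter $z$ \emph{challenges $w$ with $t$} if $t\in A_z$ (in the approval model), or if $t\succ_z w$ (in the strict model).

\begin{observation}\label{obs:challenge}
If $z$ prefers $T$ to $W$ and $w\in W\setminus T$, then $z$ challenges $w$ with some $t\in T\setminus W$.
\end{observation}
\begin{proof}
We have $u_z(T\setminus W)>u_z(W\setminus T)\geq u_z(w)$. In the approval model, $T\setminus W$ thus contains a candidate approved by $z$. In the strict model it contains one ranked above $w$, since all the candidates below $w$ together are worth less than $u_z(w)$.
\end{proof}

\subsection{The Core and the Droop Quota}

\begin{definition}[The core]
A committee $W$ is in the \emph{core} if there are no non-empty $S\subseteq N$ and $T\subseteq C$ such that $|T|\leq k|S|/n$ and all voters in $S$ prefer $T$ to $W$.
\end{definition}

\begin{definition}[$q$-stability]
Let $q>0$. A set $W\subseteq C$ is \emph{$q$-stable} if, for every $T\subseteq C$, at most $q|T|$ voters prefer $T$ to $W$.
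\end{definition}

The $\frac{n}{k+1}$-stable committees form the \emph{Droop core} (see, e.g., \citealp{Peters25}). They all belong to the core. Indeed, nobody prefers the empty set to $W$, and $\frac{n}{k+1}|T|<\frac{n}{k}|T|$ for non-empty $T$.

\section{Restricted Domains}

The following two domains were introduced by \citet{PS21}.

\begin{definition}[Recursive single-top-crossing (r-STC) preferences]
In the strict model, a linear order on $N$ is an \emph{STC order} if there are no voters $x<y<z$ and candidate $t$ with both $t\succ_x\fav_y$ and $t\succ_z\fav_y$. An election is \emph{r-STC} if its restriction to each non-empty set of candidates has an STC order. The order may depend on that set.
\end{definition}

\begin{definition}[Linearly consistent (LC) preferences]
An approval election is \emph{LC} if $N$ and $C$ can be linearly ordered so that, for all voters $i<j$ and candidates $a<b$,
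\[
b\in A_i \ \text{ and }\ a\in A_j \quad\Longrightarrow\quad a\in A_i .
\]
\end{definition}

Both domains are closed under deleting voters and candidates. They are also closed under copying voters, as we can place the copies of each voter consecutively.

They contain four classic domains. Rankings are \emph{single-peaked} if the candidates lie on an axis along which each voter's preference declines on both sides of her favourite. They are \emph{single-crossing} if the voters can be ordered so that, for all $a\neq b$, those preferring $a$ to $b$ form an initial or a final segment. Approval ballots are \emph{candidate-interval} if each $A_i$ is an interval in some common order on $C$, and \emph{voter-interval} if the supporters of each candidate form an interval in some common order on $N$~\citep{EL15}. The inclusions are due to \citet{PS21}, and we prove them for completeness.

\begin{proposition}\label{prop:domains}
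Single-peaked and single-crossing elections are r-STC. Candidate-interval and voter-interval elections are LC.
\end{proposition}
\begin{proof}
The first two domains are closed under deleting candidates, so it suffices to find one STC order. A single-crossing order is one: if $x<y<z$ and both $x$ and $z$ preferred $t$ to $\fav_y$, then so would $y$. In a single-peaked election, sort the voters from left to right by their favourites, and let $x<y<z$. If $t$ lies to the left of $\fav_y$, then $\fav_y\succ_z t$. If it lies to the right, then $\fav_y\succ_x t$.

In a candidate-interval election, sort the voters by $\min A_i$, with empty ballots last. The premise of LC gives $\min A_i\leq\min A_j\leq a<b\in A_i$, so $a\in A_i$. The voter-interval case follows because the LC condition is symmetric in voters and candidates.
\end{proof}

\section{Finding Core-Stable Committees}\label{sec:main}

Our algorithm is built on one notion.

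\begin{definition}[Pivot]
A candidate $w$ is a \emph{pivot} for a group $B\subseteq N$ if, whenever a voter in $B$ challenges $w$ with a candidate $t$, we have $u_x(w)\geq u_x(t)$ for all $x\in N\setminus B$.
\end{definition}

The algorithm, which we call \textsc{PivotRule}, starts by replacing each of the $n$ voters with $k+1$ copies and setting $q=n$. It then runs for $k$ rounds. In each round it finds, in the current election, a group $B$ of $q$ voters that has a pivot $w$. It elects $w$, and deletes $B$ and $w$.

\subsection{Core Stability}

We first show that the last $q$ voters can always serve as $B$.

\begin{lemma}\label{lem:pivot}
Consider an election with an STC order or with LC orders. Every non-empty final segment $B$ of the voter order has a pivot.
\end{lemma}
\begin{proof}
In the strict model, let $y$ be the first voter of $B$ and let $w=\fav_y$. Suppose that $t\succ_z w$ for some $z\in B$. Then $x<y<z$ for every $x\notin B$, so $x$ does not prefer $t$ to $w$.

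In the approval model, let $w$ be the first candidate approved by some voter $y\in B$. (If there is none, then $B$ makes no challenges and any candidate is a pivot.) Suppose that $t$ is approved by a voter in $B$ and by some $x\notin B$. Then $w\leq t$ and $x<y$, so $x$ approves $w$ by LC.
\end{proof}

The second lemma holds without any domain restriction.

\begin{lemma}\label{lem:exchange}
Let $w$ be a pivot for a group $B$ with $|B|\leq q$, and let $E'$ arise from $E$ by deleting $B$ and $w$. If $W'$ is $q$-stable in $E'$, then $W=W'\cup\{w\}$ is $q$-stable in $E$.
\end{lemma}
\begin{proof}
Fix $T\subseteq C$, and let $S$ be the set of voters who prefer $T$ to $W$. If $w\notin T$ and $S\cap B=\emptyset$, then all voters in $S$ prefer $T$ to $W'$ in $E'$, so $|S|\leq q|T|$.

Otherwise we choose $t\in T$ as follows. If $w\in T$, let $t=w$. If not, then by Observation~\ref{obs:challenge} a voter in $S\cap B$ challenges $w$ with some $t\in T\setminus W$. Either way, $w\notin T\setminus\{t\}$ and $u_x(t)\leq u_x(w)$ for all $x\notin B$. Hence every $x\in S\setminus B$ satisfies
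\[
u_x(T\setminus\{t\})=u_x(T)-u_x(t)>u_x(W)-u_x(w)=u_x(W').
\]
Since $W'$ is $q$-stable in $E'$, we get $|S\setminus B|\leq q(|T|-1)$. Adding $|B|\leq q$ gives $|S|\leq q|T|$.
\end{proof}

\begin{theorem}\label{thm:main}
For every LC approval election and every r-STC strict election, \textsc{PivotRule} returns a committee in the Droop core, and hence in the core.
\end{theorem}
\begin{proof}
Copying and deleting keep the election in its domain, so by Lemma~\ref{lem:pivot} all $k$ rounds can be carried out. We start with $(k+1)q$ voters, so $q$ of them remain at the end. In an election with $q$ voters the empty set is $q$-stable. Applying Lemma~\ref{lem:exchange} to rounds $k,k-1,\ldots,1$ shows that the elected committee $W$ is $q$-stable in the copied election. Thus, if $s$ original voters prefer $T$ to $W$, then $(k+1)s\leq q|T|=n|T|$.
\end{proof}

\subsection{Running Time}

Given the orders, the proof of Lemma~\ref{lem:pivot} finds $B$ and $w$ by one scan of the ballots. The orders need not be part of the input, however.

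For rankings we can do without them. Given a candidate $w$, join two voters by an edge if there is a candidate whom both prefer to $w$. Then $w$ is a pivot for $B$ exactly when $B$ is a union of connected components. Finding such a union with $q$ voters is a subset-sum problem with total at most $n(k+1)$, which dynamic programming solves in polynomial time. We try each $w$ in turn.

For approval ballots we compute the orders once, at the start. The LC condition is the definition of a \emph{min ordering} of the bipartite graph of approvals, and a min ordering can be found in polynomial time whenever one exists~\citep{HRR16}. Together with Proposition~\ref{prop:domains}, this gives the following.

\begin{corollary}
A committee in the core can be computed in polynomial time for all LC and all r-STC elections. This includes all voter-interval, candidate-interval, single-peaked, and single-crossing elections.
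\end{corollary}

\section{Extensions, Discussion and an Open Question}

The proof of the main theorem is now complete. We close with a second application of the induction and with a question.

\subsection{The Algorithm \textsc{CommitteeCore}}\label{sec:original}

\citet[Theorems~2 and~3]{PS21} state their result for a particular algorithm, \textsc{CommitteeCore}. It assumes that $q=n/k$ is an integer, which can be arranged by copying the voters. A candidate is \emph{full} once she has been picked $q$ times. One by one, in order, each voter $i$ picks a \emph{representative} $r_i$. This is her best candidate that is not yet full, with ties going to the earlier candidate. The full candidates are elected, and are deleted together with the voters who picked them. The remaining voters keep their LC order, or are put in an STC order of the reduced election. The representatives of those in positions $1,q+1,2q+1,\ldots$ are elected as well.

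We add one convention. An approval voter whose approved candidates are all full at her turn \emph{abstains}: she picks nobody and is deleted. Any seats left empty are filled arbitrarily. This changes nothing when every voter approves her representative, as the original analysis tacitly assumes. Some such convention is needed.

\begin{example}
Let $n=16$ and $k=4$, with candidates $c<a<b_1<b_2<b_3$. Everybody approves $a$. In addition, voters $6$--$8$ approve $b_1,b_2,b_3$, voters $10$--$12$ approve $b_2,b_3$, and voters $14$--$16$ approve $b_3$. These orders are LC. Without abstention, only $a$ becomes full, and voters $5$, $9$, and $13$ all pick $c$. The output is then $\{a,c\}$, which is too small, and to which nine voters prefer $\{a,b_3\}$.
\end{example}

Call $W$ \emph{strictly} $q$-stable if each non-empty $T$ is preferred to $W$ by fewer than $q|T|$ voters. A strictly $n/k$-stable committee is in the core.

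\begin{lemma}\label{lem:strict}
Suppose that $|B|\leq q$, that $w\in W$ satisfies the pivot condition for $B$ for all $t\notin W$, and that $w$ is a best candidate of some $y\in B$. If $W\setminus\{w\}$ is strictly $q$-stable after deleting $B$ and $w$, then $W$ is strictly $q$-stable.
\end{lemma}
\begin{proof}
The proof of Lemma~\ref{lem:exchange} uses the pivot condition only for $t\notin W$. For non-empty $T$ its bounds on $|S|$ are now strict, except in the second case with $|T|=1$. There $S\subseteq B$, because nobody prefers $T\setminus\{t\}=\emptyset$ to any set. Also $y\notin S$, because $u_y(T)\leq u_y(w)$. So $|S|<q$.
\end{proof}

\begin{theorem}
With the above convention, \textsc{CommitteeCore} returns a committee in the core for all LC and all r-STC elections.
\end{theorem}
\begin{proof}
Let $W$ be the set elected before any empty seats are filled. Abstaining voters approve only members of $W$ and so prefer no set to $W$; we discard them. We will delete the other voters in at most $k$ groups, each with its own member of $W$, so that Lemma~\ref{lem:strict} applies at every step. With no voters left, strict $q$-stability is trivial. It follows that $W$ is strictly $q$-stable, and so is any committee containing it. Given ordered voters, cut them from the front into \emph{blocks} of $q$ (the last may be shorter), and call the first voter of each block its \emph{leader}.

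\emph{Approval preferences.} For $i<j$ we have $r_i\leq r_j$, since otherwise $i$ approves $r_j$ by LC and would have picked a candidate before $r_i$. So the voters who pick a given candidate form an interval of size at most $q$, and leaders have distinct representatives. The interval of a full candidate contains exactly one leader, and deleting it does not change the other positions modulo $q$. Hence $W$ is the set of the leaders' representatives. Delete the blocks from last to first, each block $B$ with the representative $w=r_y$ of its leader $y$, who approves $w$. If $z\in B$ approves $t\notin W$, then $t$ was never full, so $t\geq r_z\geq w$. By LC, every voter before $y$ who approves $t$ also approves $w$.

\emph{Strict preferences.} First delete the full candidates in the order in which they became full, each with the $q$ voters who picked her. At that moment she is the favourite of all these voters, so they make no challenges. Afterwards, the favourite of each remaining voter is her representative. In an STC order, voters with the same favourite form an interval, here of size less than $q$. The leaders of the reduced election therefore have distinct favourites. Delete its blocks from last to first, each with its leader's favourite. This candidate is a pivot by the proof of Lemma~\ref{lem:pivot}, since deleting other candidates does not destroy a pivot.
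\end{proof}

\subsection{An Open Question}

The proof of Theorem~\ref{thm:main} uses the domain only to find, in each round, a group of $q$ voters with a pivot. For rankings such a group can be found efficiently whenever it exists, so \textsc{PivotRule} can be tried on any election, and its output is in the Droop core whenever it completes all $k$ rounds.

\begin{question}
Is there a natural domain of rankings, not contained in r-STC, on which \textsc{PivotRule} always completes all its rounds?
\end{question}

\end{document}
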